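\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{geometry}
\usepackage{hyperref}

\newcommand{\zz}{\mathbb{Z}}
\newcommand{\qq}{\mathbb{Q}}
\newcommand{\gf}{\mathbb{F}}
\newcommand{\gft}{\gf_2}
\newcommand{\ones}{\mathbf{1}}
\newcommand{\evec}{\mathbf{e}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\nn}{\mathfrak{n}}
\newcommand{\pp}{\mathfrak{p}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\coker}{coker}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}

\begin{document}

\title{Triple Intersections and Critical Groups of Adinkras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
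The critical group of an Adinkra is known up to one integer, the $2$-rank of its Laplacian. We give a formula for this integer, valid for every Adinkra, in terms of the triple intersection form of the associated doubly even code. The formula yields closed forms for several families and for all Adinkras with fewer than $20$ colors, a sharp upper bound on the number of even invariant factors, and a much stronger lower bound than was known. It also shows that computing the critical group from the code is \#P-hard. Finally, we determine exactly when the colored Laplacian has a Smith Normal Form over $\zz[x]$. This proves a conjecture of Iga, Klivans, Kostiuk and Yuen outside one family of cases, in which it is false.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
\label{sec:intro}

The critical group of a graph, or of a signed graph, is the torsion in the cokernel of its Laplacian. For hypercubes and their quotients, the odd part of this group can be read off from the eigenvalues. The prime $2$ is much harder, and even the rank of the Laplacian modulo $2$ is poorly understood. That rank is of interest elsewhere too: it gives the dimension of certain quantum codes \cite{CDZ} and storage codes \cite{BZ}, and the same matrix occurs as a Floer differential in toric manifolds \cite{AA}.

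Adinkras are signed, edge-colored graphs that Faux and Gates \cite{FG} introduced to encode representations of supersymmetry. A connected Adinkra with $N$ colors is supported on the quotient of the $N$-cube by a doubly even code $C$, so it has $\#V=2^{N-k}$ vertices, where $k=\dim C$. Iga, Klivans, Kostiuk and Yuen \cite{IKKY} found the odd part of its critical group. Yuen \cite{Yuen} then proved that the whole group is
\[
(\zz/2\zz)^m\oplus\bigl(\zz/\tbinom N2\zz\bigr)^m\oplus\bigl(\zz/N(N-1)\zz\bigr)^{\#V/2-m},
\]
where $\#V/2-m$ is the $2$-rank of the Laplacian, and left the determination of $m$ open. Gao, Marx-Kuo, McDonald and Yuen \cite{GMMY} showed that $m=0$ if the all-ones word $\ones$ is not in $C$, and that $m\ge 2^{N/2-k}$ if it is. Equality holds for the folded cube, where $k=1$; this case was computed in three different settings in \cite{Alston,CDZ,GMMY}. The values for $N\le 8$ are tabulated in \cite{IKKY}.

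In this paper we determine $m$ for every code containing $\ones$. The answer depends only on $N$ and on the triple intersection form $\tau(a,b,c)=|a\cap b\cap c|\bmod 2$ of $C$. If $\tau_{jpq}$ are the values of this form on a basis of $C$ modulo its radical, and $\rho$ is the size of that basis, then
\[
m=2^{N/2-1}-2^{N/2-\rho}\rk\Phi,\qquad
\Phi=\sum_{j}z_j\Bigl(\prod_{p<q}(1+\tau_{jpq}z_pz_q)-1\Bigr),
\]
where $\Phi$ acts by multiplication on $\gft[z_1,\dots,z_\rho]/(z_1^2,\dots,z_\rho^2)$ (Theorem~\ref{thm:main}). It follows that
\[
2\cdot 3^{N/4-1}\le m\le 2^{N/2-1},
\]
with equality on the right exactly when $\tau=0$. For self-dual codes the lower bound of \cite{GMMY} is $m\ge1$. We evaluate the rank of $\Phi$ in many cases. One should not expect an easily evaluated expression in all cases, because we also show that computing $m$ is \#P-hard.

The method is to impose the relations of the code with Lagrange multipliers and then to eliminate variables in two different orders. The elimination step is an elementary form of the splitting lemma and of Kn\"orrer periodicity \cite{Knorrer}, and multipliers are used in a similar way in \cite{HV}. The lowest term of $\Phi$ is the cubic form $\tau$. The homology of multiplication by a cubic form was studied by Mark \cite{Mark} under the name cup homology, and our lower bound rests on an estimate of his. Higher terms resembling those of $\Phi$ appear in the extended cup homology of Lin and Miller Eismeier \cite{LM}.

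Section~\ref{sec:background} recalls what we need about Adinkras and states the formula. In Section~\ref{sec:tworank} we prove it, as a special case of a formula for arbitrary Cayley graphs of $\gft^r$ whose generators sum to zero. Section~\ref{sec:closed} gives closed forms and a table, Section~\ref{sec:bounds} proves the bounds, and Section~\ref{sec:hard} proves the hardness result.

In Section~\ref{sec:indet} we turn to the last of the three conjectures of \cite{IKKY}; the first two were proved in \cite{Yuen} and \cite{GMMY}. It predicts a Smith Normal Form over $\zz[x]$ whenever $m=0$. We show that it holds unless $C$ contains the word that is zero only at the color weighted by $x$, and that it fails in that case (Theorem~\ref{thm:snf}).

\section{Adinkras and Codes}
\label{sec:background}

\subsection{Adinkras and their critical groups}

\begin{definition}
An \emph{Adinkra with $N$ colors} is a finite bipartite simple graph in which every edge has a sign and one of $N$ colors, such that every vertex meets exactly one edge of each color, and the edges of any two colors form disjoint $4$-cycles, each with an odd number of negative edges.
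\end{definition}

We assume throughout that $N\ge2$. Since the critical group is a direct sum over components, we also assume that Adinkras are connected. Let $A_i$ be the signed adjacency matrix of the edges of color $i$. The definition gives
\begin{equation}\label{eqn:clifford}
A_i^2=I,\qquad A_iA_j=-A_jA_i\quad(i\ne j).
\end{equation}
The \emph{signed Laplacian} is $L=NI-\sum_iA_i$, and the \emph{critical group} is its cokernel over $\zz$.

A \emph{code} is a subspace $C\subseteq\gft^N$. We identify words with their supports, so that $|c|$ is the weight of $c$. The code is \emph{doubly even} if all weights are multiples of $4$. Such a code is self-orthogonal, so its dimension $k$ is at most $N/2$. The \emph{quotient of the $N$-cube by $C$} has vertex set $\gft^N/C$, with an edge of color $i$ between $v$ and $v+\evec_i$. The colored graphs that underlie Adinkras are exactly the quotients by doubly even codes \cite{DFG}.

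Write $\overline L$ for $L$ modulo $2$, which does not depend on the signs, and define $m$ by
\[
\rk\overline L=\#V/2-m.
\]
In lists of invariant factors, exponents denote multiplicities.

\begin{theorem}[{\cite[Theorem 1.2]{Yuen}}]\label{thm:yuen}
The invariant factors of $L$ are
\[
\Bigl(1^{\#V/2-m},\ 2^m,\ \tbinom N2^m,\ (N(N-1))^{\#V/2-m}\Bigr).
\]
\end{theorem}

\begin{theorem}[{\cite[Theorems 1.1 and 1.2]{GMMY}}]\label{thm:generic}
We have $m=0$ if $\ones\notin C$, and $m>0$ if $\ones\in C$.
\end{theorem}

It remains to treat codes that contain $\ones$. For these, $N$ is a multiple of $4$.

\subsection{The triple intersection form}

\begin{definition}
The \emph{triple intersection form} of a code $C$ is the symmetric trilinear form $\tau(a,b,c)=|a\cap b\cap c|\bmod2$. Its \emph{radical} is $\rad\tau=\{a\in C:\tau(a,\cdot,\cdot)=0\}$, and its \emph{rank} is $\rho=\dim (C/\rad\tau)$.
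\end{definition}

Suppose $C$ is doubly even and contains $\ones$. Then $\tau(a,a,b)=\tau(\ones,a,b)=|a\cap b|=0$ in $\gft$. So $\tau$ is alternating, $\ones\in\rad\tau$, and $\rho\le k-1$. This form is familiar as the associator of the code loop of $C$ \cite{Griess}.

Let $\Lambda(z_1,\dots,z_n)=\gft[z_1,\dots,z_n]/(z_1^2,\dots,z_n^2)$ be the exterior algebra over $\gft$, and let $\mm$ be its maximal ideal. Every $f\in\mm$ satisfies $f^2=0$, and every unit is its own inverse. For $f\in\mm$, let $\rk f$ be the rank of multiplication by $f$, and put
\[
\eta(f)=2^{-n}\dim(\ker f/\operatorname{im}f)=1-2^{1-n}\rk f.
\]

\begin{definition}
Let $T=\sum_{j<p<q}\tau_{jpq}z_jz_pz_q$ be a cubic form in $\Lambda(z_1,\dots,z_n)$. Extend $\tau_{jpq}$ symmetrically, with value $0$ if an index is repeated. We define
\[
\Phi_T=\sum_{j=1}^nz_j\Bigl(\prod_{p<q}(1+\tau_{jpq}z_pz_q)-1\Bigr).
\]
The \emph{cubic form of} codewords $c_1,\dots,c_n$ is the one with $\tau_{jpq}=\tau(c_j,c_p,c_q)$.
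\end{definition}

The element $\Phi_T$ is the sum of $3T=T$ and terms of degrees $5,7,\dots$. We can now state our main result.

\begin{theorem}[The Triple Intersection Formula]\label{thm:main}
Consider an Adinkra with $N$ colors whose code $C$ contains $\ones$. Let $c_1,\dots,c_n\in C$ be linearly independent modulo $\ones$ and span $C$ modulo $\rad\tau$, and let $T$ be their cubic form. Then
\[
m=2^{N/2-1}\,\eta(\Phi_T)=2^{N/2-1}-2^{N/2-n}\rk\Phi_T.
\]
\end{theorem}

In particular we may take $n=\rho$ and let the $c_j$ represent any basis of $C/\rad\tau$.

\begin{example}\label{ex:e8}
The code $e_8$ consists of the affine functions on $\gft^3$. The three coordinate functions have cubic form $T=z_1z_2z_3$, and $\Phi_T=T$ has rank $1$. So $m=8-2=6$, and the invariant factors are $(1^2,2^6,28^6,56^2)$. The other doubly even codes of length $8$ that contain $\ones$ have $k\le3$, hence $\tau=0$ and $m=8$. All of this agrees with the table in \cite{IKKY}.
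\end{example}

\section{The 2-rank of the Laplacian}
\label{sec:tworank}

\subsection{Eliminating variables}

We call $n$ elements of $\mm\subset\Lambda(z_1,\dots,z_n)$ \emph{coordinates} if they generate the algebra, or equivalently if they span $\mm/\mm^2$. Since they square to zero, substituting them for the $z_i$ defines an automorphism. Thus $\eta$ can be computed in any coordinates.

If $f$ and $g$ involve disjoint sets of variables, the K\"unneth formula gives
\begin{equation}\label{eqn:kunneth}
\eta(f+g)=\eta(f)\,\eta(g).
\end{equation}
As $\eta(0)=1$, unused variables do not affect $\eta$. Also $\eta(z_1z_2)=1/2$. So adding the product of two new variables to $f$ halves $\eta(f)$.

Partial derivatives are well defined on $\Lambda$, because the derivative of a square vanishes in characteristic $2$. The next lemma says that variables in which a function is nondegenerate can be eliminated by passing to the critical value.

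\begin{lemma}\label{lem:split}
Let $F\in\mm\subset\Lambda(u_1,\dots,u_p,y_1,\dots,y_k)$, and let $J$ be the ideal generated by the $\partial F/\partial u_i$. Suppose that $J+(y_1,\dots,y_k)=\mm$. Then the natural map $\Lambda(y)\to\Lambda(u,y)/J$ is an isomorphism, and the image $\overline F$ of $F$ in this algebra satisfies
\[
\eta(F)=2^{-p/2}\,\eta(\overline F).
\]
\end{lemma}

\begin{proof}
The ideal $J$ consists of the elements $DF$, where $D$ runs over the derivations that kill every $y_j$. So it is unchanged by a change of coordinates that keeps the $y_j$.

We use induction on $p$, the case $p=0$ being trivial. Let $p>0$. Since $J\subseteq\mm$, no monomial $u_i$ occurs in $F$. Since $J\not\subseteq\mm^2+(y)$, some monomial $u_iu_j$ does occur, say $u_1u_2$. Write
\[
F=e\,u_1u_2+a\,u_1+b\,u_2+c,\qquad a,b,c,e\in\Lambda'=\Lambda(u_3,\dots,u_p,y).
\]
Here $e$ is a unit and $a,b,c\in\mm$. Using $e^2=1$ we get
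\[
F=u_1'u_2'+F',\qquad u_1'=eu_1+b,\quad u_2'=u_2+ea,\quad F'=c+eab\in\Lambda'.
\]
The elements $u_1',u_2',u_3,\dots,u_p,y_1,\dots,y_k$ are coordinates, so $\eta(F)=\eta(F')/2$. In these coordinates, $J$ is generated by $u_1'$, $u_2'$ and the ideal $J'=(\partial F'/\partial u_i:i\ge3)$ of $\Lambda'$. Hence $\Lambda(u,y)/J=\Lambda'/J'$, the images of $F$ and $F'$ agree, and $F'$ satisfies the hypothesis of the lemma. Now apply the induction hypothesis to $F'$.
\end{proof}

\subsection{Quotients by arbitrary codes}

The group algebra of $\gft^N$ is $\Lambda(u_1,\dots,u_N)$, where $t_i=1+u_i$ is the group element $\evec_i$. For a word $c$, write $t^c=\prod_{i\in c}t_i$. For any code $C$, the Laplacian of the quotient of the $N$-cube by $C$, taken modulo $2$, is multiplication by the image of $u_1+\dots+u_N$ in $\gft[\gft^N/C]$. Loops and multiple edges are allowed here.

\begin{theorem}\label{thm:cayley}
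Let $C$ be any code of even length $N$ with a basis $c_1,\dots,c_k$ in which $c_k=\ones$. In $\Lambda(z_1,\dots,z_k)$, put
\[
w(c)=\prod_p(1+z_p)^{|c\cap c_p|}\prod_{p<q}(1+z_pz_q)^{|c\cap c_p\cap c_q|},
\qquad
\Psi=1+w(\ones)+\sum_{j=1}^kz_j\bigl(|c_j|+1+w(c_j)\bigr).
\]
Then the Laplacian of the quotient of the $N$-cube by $C$ has $2$-rank $2^{N-k-1}-2^{N/2-1}\eta(\Psi)$.
\end{theorem}

This covers every connected Cayley graph of $\gft^r$ whose generators sum to zero. If the number of generators is odd, we add $0$ as a generator, which does not change the Laplacian.

\begin{proof}
Let $f$ be the image of $\sum_iu_i$ in $\gft[\gft^N/C]$. The $2$-rank is $2^{N-k-1}(1-\eta(f))$, so we must prove that
\begin{equation}\label{eqn:duality}
2^{-k}\eta(f)=2^{-N/2}\eta(\Psi).
\end{equation}
Extend the given basis to a basis $c_1,\dots,c_N$ of $\gft^N$, and put $\phi_j=1+t^{c_j}$. Take new variables $y_1,\dots,y_k$, put $\lambda_j=y_j$ for $j<k$ and $\lambda_k=1+y_k$, and define
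\[
F=\sum_{i=1}^Nu_i+\sum_{j=1}^k\lambda_j\phi_j\in\Lambda(u,y).
\]
The linear part of $\phi_k=1+\prod_i(1+u_i)$ is $\sum_iu_i$, so $F\in\mm^2$. We show that both sides of \eqref{eqn:duality} equal $\eta(F)$.

\emph{Eliminating the multipliers.} The elements $\phi_1,\dots,\phi_N$ are coordinates on $\Lambda(u)$, and setting $\phi_1=\dots=\phi_k=0$ identifies $\gft[\gft^N/C]$ with $\Lambda(\phi_{k+1},\dots,\phi_N)$. So $\sum_iu_i=f+\sum_{j\le k}a_j\phi_j$ for some $a_j\in\Lambda(u)$, and
\[
F=f(\phi_{k+1},\dots,\phi_N)+\sum_{j=1}^k(\lambda_j+a_j)\phi_j.
\]
Since $F\in\mm^2$, each $\lambda_j+a_j$ lies in $\mm$. These $k$ elements generate $\Lambda(u,y)$ together with $\phi_1,\dots,\phi_N$, so we have a system of coordinates. By \eqref{eqn:kunneth}, $\eta(F)=2^{-k}\eta(f)$.

\emph{Eliminating the $u_i$.} Modulo $\mm^2+(y)$ we have $\partial F/\partial u_i\equiv\sum_{l\ne i}u_l$. As $N$ is even, these $N$ linear forms add up to $\sum_lu_l$, so their span contains every $u_i$. Thus Lemma~\ref{lem:split} applies. The algebra $Q=\Lambda(u,y)/J$ is isomorphic to $\Lambda(y)$, and $\eta(F)=2^{-N/2}\eta(\overline F)$. It remains to find coordinates on $Q$ in which $\overline F=\Psi$.

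Put $\mu_j=\lambda_jt^{c_j}$ for $j\le k$. The derivation $t_i\,\partial/\partial u_i$ fixes $t^c$ if $i\in c$ and kills it otherwise. So the relation $t_i\,\partial F/\partial u_i=0$ in $Q$ reads
\[
t_i=\sum_{j\le k,\ i\in c_j}\mu_j.
\]
Put $z_j=\mu_j$ for $j<k$ and $z_k=1+\mu_k$. These lie in the maximal ideal of $Q$, and
\begin{equation}\label{eqn:ti}
t_i=1+\sum_{j\le k,\ i\in c_j}z_j.
\end{equation}
Hence every $t_i$, and then every $\lambda_j=\mu_jt^{c_j}$, is a polynomial in $z_1,\dots,z_k$. So the $z_j$ are coordinates on $Q$.

For any set $S$ of indices we have
\[
1+\sum_{p\in S}z_p=\prod_{p\in S}(1+z_p)\prod_{\substack{p,q\in S\\p<q}}(1+z_pz_q).
\]
This follows by induction from $(1+a)(1+b)(1+ab)=1+a+b$, which holds whenever $a^2=b^2=0$, together with $1+z_q\sum_pz_p=\prod_p(1+z_pz_q)$. Applying it to \eqref{eqn:ti} and multiplying over $i\in c$ gives $t^c=w(c)$ in $Q$. Finally, \eqref{eqn:ti} gives $\sum_iu_i=\sum_j|c_j|z_j$, and $\lambda_j\phi_j=\mu_j(1+t^{c_j})$. Therefore
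\[
\overline F=\sum_{j=1}^k|c_j|z_j+\sum_{j=1}^k\mu_j\bigl(1+w(c_j)\bigr)=\Psi.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Extend $c_1,\dots,c_n$ to a basis $c_1,\dots,c_k$ of $C$ using words of $\rad\tau$, with $c_k=\ones$. All weights and all pairwise intersections in $C$ are even. So in Theorem~\ref{thm:cayley},
\[
w(c)=\prod_{p<q\le n}\bigl(1+\tau(c,c_p,c_q)z_pz_q\bigr)\qquad(c\in C).
\]
In particular $w(c_j)=1$ for $j>n$, and $\Psi=\Phi_T$. The unused variables $z_{n+1},\dots,z_k$ do not affect $\eta$, so $m=2^{N/2-1}\eta(\Phi_T)$.
\end{proof}

\section{Invariant Factors in Closed Form}
\label{sec:closed}

In this section and the next, $C$ is a doubly even code containing $\ones$.

\subsection{Cubic forms from matrices}

Let $M$ be a $d\times s$ matrix over $\gft$. For a set $S$ of columns, write $r(S)$ for the rank of the corresponding submatrix. Define a cubic form in $d+2s$ variables by
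\[
T_M=\sum_{j=1}^d\sum_{e=1}^sM_{je}\,z_jx_ey_e.
\]

\begin{proposition}\label{prop:matrix}
For $T=T_M$ we have $\displaystyle\eta(\Phi_T)=2^{-s}\sum_{S\subseteq\{1,\dots,s\}}2^{-r(S)}$.
\end{proposition}

\begin{proof}
In the sum defining $\Phi_T$, the summands belonging to $x_e$ and to $y_e$ both equal $x_ey_e\sum_jM_{je}z_j$, and they cancel. With $a_e=x_ey_e$, we are left with
\[
\Phi_T=\sum_jz_j\Bigl(\prod_e(1+a_e)^{M_{je}}-1\Bigr).
\]
As a module over $\Lambda(a_e)$, the algebra $\Lambda(x_e,y_e)$ is the sum of the free module spanned by $1,a_e$ and the two trivial modules spanned by $x_e$ and by $y_e$. So $\Lambda(z,x,y)$ is the direct sum, over all $S$, of $2^{s-|S|}$ copies of $\Lambda(z,\,a_e:e\in S)$, on which $\Phi_T$ acts as
\[
\Phi_S=\sum_jz_j\psi_j,\qquad\psi_j=\prod_{e\in S}(1+a_e)^{M_{je}}-1.
\]
Each $S$ accounts for the fraction $2^{-s}$ of the total dimension. It therefore suffices to show that $\eta(\Phi_S)=2^{-r}$, where $r=r(S)$.

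View $\Lambda(a_e:e\in S)$ as the group algebra of $\gft^S$. Then $1+\psi_j$ is the group element given by row $j$ of the submatrix. We may assume that the first $r$ rows are a basis of its row space. Then $\psi_1,\dots,\psi_r$ extend to coordinates on the group algebra, and for $j>r$ we can write $\psi_j=\sum_{i\le r}b_{ji}\psi_i$ with $b_{ji}$ in the group algebra. Thus
\[
\Phi_S=\sum_{i\le r}\psi_i\Bigl(z_i+\sum_{j>r}b_{ji}z_j\Bigr)
\]
is a sum of $r$ products of disjoint pairs of coordinates, and \eqref{eqn:kunneth} applies.
\end{proof}

Taking $M$ to be a single row of ones gives
\begin{equation}\label{eqn:cone}
\eta(\Phi_T)=\tfrac12(1+2^{-s})\qquad\text{for }T=z(x_1y_1+\dots+x_sy_s).
\end{equation}

\begin{example}\label{ex:dn}
The code $d_N$ is obtained from the even weight code of length $N/2$ by writing each coordinate twice. It contains $\ones$ when $4\mid N$. All its triple intersections are even, so $m=2^{N/2-1}$.

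When $8\mid N$, adjoining $g=1010\cdots10$ to $d_N$ gives the self-dual code $e_N$. The form $\tau(g,\cdot,\cdot)$ on $d_N$ is the dot product on the even weight code, which is alternating of rank $N/2-2$. So \eqref{eqn:cone} applies with $s=N/4-1$, and
\[
m=2^{N/2-2}+2^{N/4-1}.
\]
\end{example}

\subsection{Forms of small rank}

\begin{corollary}\label{cor:small}
If $\rho\le6$, and in particular if $k\le7$, then $\rho$ is $0$, $3$, $5$ or $6$, and
\[
m/2^{N/2-1}=1,\quad \tfrac34,\quad \tfrac58\quad\text{or}\quad \tfrac9{16},
\]
respectively.
\end{corollary}

\begin{proof}
We may assume $\rho>0$. Take $n=\rho$ in Theorem~\ref{thm:main}, and write $\Lambda^i$ for the part of degree $i$. Suppose that a nonzero linear form annihilates $T$. Then it divides $T$, and the normal form for alternating bilinear forms gives a basis of $C/\rad\tau$ in which $T$ is as in \eqref{eqn:cone}, with $\rho=2s+1$.

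Such a linear form exists if $\rho\le4$, since then $\dim\Lambda^1>\dim\Lambda^4$. It also exists if $\rho=5$, since $(\ell,\ell')\mapsto\ell\ell'T\in\Lambda^5$ is an alternating form on a space of odd dimension. So \eqref{eqn:cone} settles $\rho\le5$.

If $\rho=6$ there is no such linear form, because $6$ is even. So $T\colon\Lambda^1\to\Lambda^4$ is injective, and its transpose $T\colon\Lambda^2\to\Lambda^5$ is surjective. Since $\Phi_T-T\in\Lambda^5$, the ideal $(\Phi_T)$ contains $\Lambda^5+\Lambda^6$ and equals $(T)$. Its dimension is $1+6+6+1=14$, so $\eta(\Phi_T)=1-28/64=9/16$.
\end{proof}

If $N<20$, then $k\le7$ unless $C$ is self-dual of length $16$. There are two such doubly even codes up to permutation, $e_8\oplus e_8$ and $e_{16}$ (see \cite[Section 3]{IKKY}), and the first has $\rho=6$. So Corollary~\ref{cor:small} and Example~\ref{ex:dn}, with Theorems~\ref{thm:yuen} and~\ref{thm:generic}, give the critical group of every Adinkra with fewer than $20$ colors. Here are some cases beyond the table in \cite{IKKY}.

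\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{l|c|c|c|c|l}
code&$N$&$k$&$\rho$&$m$&invariant factors of $L$\\\hline
$d_{12}$&12&5&0&32&$(1^{32},2^{32},66^{32},132^{32})$\\
$e_8\oplus d_4$&12&5&3&24&$(1^{40},2^{24},66^{24},132^{40})$\\
affine functions on $\gft^4$&16&5&0&128&$(1^{896},2^{128},120^{128},240^{896})$\\
$e_8\oplus d_8$&16&7&3&96&$(1^{160},2^{96},120^{96},240^{160})$\\
$e_8\oplus e_8$&16&8&6&72&$(1^{56},2^{72},120^{72},240^{56})$\\
$e_{16}$&16&8&7&72&$(1^{56},2^{72},120^{72},240^{56})$
\end{tabular}
\end{center}

\section{Bounds for the Number of Even Invariant Factors}
\label{sec:bounds}

The matrix $L$ has $\#V/2+m$ even invariant factors. This section proves the following estimates.

\begin{theorem}\label{thm:bounds}
Suppose $\ones\in C$. If $\tau=0$, then $m=2^{N/2-1}$. Otherwise
\[
\Bigl(\frac34\Bigr)^{\lfloor(\rho-1)/2\rfloor}\le\frac{m}{2^{N/2-1}}\le\frac34.
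\]
In all cases, $2\cdot3^{N/4-1}\le m\le2^{N/2-1}$.
\end{theorem}

By Corollary~\ref{cor:small}, the constant $3/4$ on the right is best possible, and the left inequality is an equality for $\rho=3$ and $\rho=6$.

For the lower bound we lift to characteristic zero. Let $E$ be the exterior algebra over $\qq$ on $z_1,\dots,z_n$, with maximal ideal $\nn$. Lift the $\tau_{jpq}$ to an alternating array of integers $\tilde\tau_{jpq}$, and put
\[
\tilde T=\sum_{j<p<q}\tilde\tau_{jpq}z_jz_pz_q,\qquad
\tilde T_j=\sum_{p<q}\tilde\tau_{jpq}z_pz_q,\qquad
\tilde\Phi=\sum_jz_j\bigl(\exp\tilde T_j-1\bigr).
\]
Since $\exp\tilde T_j=\prod_{p<q}(1+\tilde\tau_{jpq}z_pz_q)$, the element $\tilde\Phi$ has integer coefficients and reduces to $\Phi_T$ modulo $2$. Hence
\begin{equation}\label{eqn:lift}
\rk\Phi_T\le\rk_\qq\tilde\Phi,
\end{equation}
where $\rk_\qq$ is the rank of left multiplication on $E$. Over $\qq$ the higher terms can be removed, by the argument that Tougeron \cite{Tougeron} used for commuting variables.

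\begin{lemma}\label{lem:tougeron}
Some automorphism of $E$ sends $\tilde T$ to $\tilde\Phi/3$. In particular, $\rk_\qq\tilde\Phi=\rk_\qq\tilde T$.
\end{lemma}

\begin{proof}
Let $J$ be the ideal generated by the central elements $\tilde T_j$. We claim that for each $d\ge1$ there are odd elements $\xi_1,\dots,\xi_n\in\nn J$ with
\[
\tilde\Phi/3-\tilde T(z+\xi)\in\nn^dJ^2.
\]
For $d=1$ take $\xi=0$, using $\sum_jz_j\tilde T_j=3\tilde T$. Given $\xi$ for some $d$, the displayed difference is odd, so it equals $\sum_j\epsilon_j\tilde T_j$ with odd $\epsilon_j\in\nn^dJ$. The element
\[
\tilde T(z+\xi+\epsilon)-\tilde T(z+\xi)-\sum_j\epsilon_j\tilde T_j
\]
is a linear combination of triple products in which one factor is an $\epsilon_i$, another is an $\epsilon_i$ or a $\xi_i$, and the third lies in $\nn$. It thus lies in $\nn^{d+2}J^2$, and $\xi+\epsilon$ works for $d+1$.

Since $\nn$ is nilpotent, $\tilde T(z+\xi)=\tilde\Phi/3$ for some odd $\xi_j\in\nn^3$. The substitution $z\mapsto z+\xi$ is the required automorphism.
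\end{proof}

The next estimate is Mark's lower bound for cup homology \cite{Mark}. We include a short proof.

\begin{lemma}\label{lem:mark}
If $n\ge1$, then $1-2^{1-n}\rk_\qq\tilde T\ge(3/4)^{\lfloor(n-1)/2\rfloor}$.
\end{lemma}

\begin{proof}
Multiplication by $\tilde T$ is a differential of degree $3$ on $E$. Let $h_j$ be the dimension of its homology in degree $j$, so that $h=\sum_jh_j=2^n-2\rk_\qq\tilde T$. Whenever $\zeta^3=-1$ we have $\sum_jh_j\zeta^j=(1+\zeta)^n$. Taking $\zeta=e^{\pi\sqrt{-1}/3}$ and $\zeta=-1$ gives
\[
\sum_jh_j\cos\frac{(j-n/2)\pi}3=3^{n/2},\qquad\sum_j(-1)^jh_j=0.
\]
If $n$ is odd, every cosine is at most $\sqrt3/2$, so $h\ge2\cdot3^{(n-1)/2}$. If $n$ is even, we use the inequality $\cos(l\pi/3)-(-1)^l/4\le3/4$, valid for all integers $l$, to get $h\ge4\cdot3^{n/2-1}$. In both cases, divide by $2^n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bounds}]
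Apply Theorem~\ref{thm:main} with $n=\rho$. If $\tau=0$, then $\eta(\Phi_T)=1$. Otherwise the lower bound on $\eta(\Phi_T)$ follows from \eqref{eqn:lift} and Lemmas~\ref{lem:tougeron} and~\ref{lem:mark}.

For the upper bound, we may assume that $z_1z_2z_3$ occurs in $T$, so that $\Phi_T\equiv z_1z_2z_3$ modulo $(z_4,\dots,z_n)$. Let $g\in\Lambda(z_4,\dots,z_n)$ be nonzero, with lowest homogeneous part $g_0$. The part of $\Phi_Tg$ of lowest degree in $z_4,\dots,z_n$ is $z_1z_2z_3g_0\ne0$. So $\rk\Phi_T\ge2^{n-3}$, that is, $\eta(\Phi_T)\le3/4$.

Finally, $\rho\le k-1\le N/2-1$. So $m\ge2^{N/2-1}(3/4)^{N/4-1}=2\cdot3^{N/4-1}$ in all cases.
\end{proof}

\section{Complexity of the Critical Group}
\label{sec:hard}

One might hope that the cubic forms of doubly even codes are special enough to allow a simpler formula. In fact every cubic form occurs. This is known from the theory of code loops \cite{CG}. We need a construction of polynomial length.

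\begin{proposition}\label{prop:realize}
Let $T$ be a cubic form with $\nu\ge1$ monomials, in which each of $z_1,\dots,z_n$ occurs. There is a doubly even code of length $8\nu$ with a basis $c_1,\dots,c_n,\ones$ such that $c_1,\dots,c_n$ have cubic form $T$.
\end{proposition}

\begin{proof}
For each monomial $z_jz_pz_q$, take a block of eight positions indexed by $\gft^3$. On this block let $c_j,c_p,c_q$ be the three coordinate functions, and let the other $c_i$ vanish. Every word in the span of the $c_i$ and $\ones$ is an affine function on each block, where it has weight $0$, $4$ or $8$. Restricting to the blocks shows that $c_1,\dots,c_n,\ones$ are independent. Three distinct $c_i$ have exactly one position in common if they correspond to a monomial of $T$, and none otherwise.
\end{proof}

The Tutte polynomial of a graph $G$ with edge set $E(G)$ is
\[
\mathcal T_G(x,y)=\sum_{S\subseteq E(G)}(x-1)^{r(E(G))-r(S)}(y-1)^{|S|-r(S)},
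\]
where $r$ is the rank function of its incidence matrix over $\gft$. Jaeger, Vertigan and Welsh \cite{JVW} proved that evaluating it at a fixed rational point is \#P-hard, unless the point lies on $(x-1)(y-1)=1$ or is one of $(1,1)$, $(-1,-1)$, $(0,-1)$, $(-1,0)$.

\begin{theorem}\label{thm:hard}
Given a connected loopless graph $G$ with $d$ vertices and $s\ge1$ edges, one can construct in polynomial time a doubly even code of length $16s$ whose Adinkras have
\[
m=2^{7s-d}\,\mathcal T_G(3,2).
\]
Consequently, it is \#P-hard to compute the multiplicities of the invariant factors of an Adinkra from a generating matrix of its code.
\end{theorem}

\begin{proof}
Let $M$ be the incidence matrix of $G$, which has rank $d-1$. The form $T_M$ has $2s$ monomials, and we apply Proposition~\ref{prop:realize} to it. By Theorem~\ref{thm:main} and Proposition~\ref{prop:matrix},
\[
m=2^{8s-1}\cdot2^{-s}\sum_S2^{-r(S)}=2^{7s-d}\sum_S2^{d-1-r(S)}=2^{7s-d}\,\mathcal T_G(3,2).
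\]
The Tutte polynomial is multiplicative over components and each loop contributes a factor $y$. So its evaluation at $(3,2)$ remains \#P-hard for connected loopless graphs.
\end{proof}

One might also hope to replace $\Phi_T$ by its lowest term $T$. The lowest homogeneous parts of the elements of the ideal $(\Phi_T)$ span a space of dimension $\rk\Phi_T$ that contains $(T)$, so $\rk\Phi_T\ge\rk T$. The inequality can be strict.

\begin{example}
Take the complete graph on $\{0,1,2,3\}$ together with an edge from $0$ to a new vertex $4$. Introduce variables $x_j,z_j$ for each vertex and $y_{ja}=y_{aj}$ for each edge. Put
\[
\omega_j=\sum_{a\sim j}x_ay_{ja},\qquad T=\sum_jz_j\omega_j,\qquad\alpha=\sum_jx_j\prod_{l\ne j}z_l.
\]
Since $\sum_jx_j\omega_j=0$, we have $T\alpha=0$. Any monomial containing two of the $z_j$ kills $\alpha$. So the next homogeneous part of $\Phi_T\alpha$ is $z_0\cdots z_4P$, where $P$ is the sum of $x_ax_jx_by_{aj}y_{jb}$ over the unoriented paths $a,j,b$ with two edges. If this part lay in $(T)$, then $P$ would lie in $(\omega_0,\dots,\omega_4)$. Consider the nine monomials
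\[
x_0x_ax_b\,y_{0a}y_{0b},\qquad x_1x_2x_3\,y_{0c}y_{ab},\qquad x_4x_ax_b\,y_{04}y_{ab}\qquad(\{a,b,c\}=\{1,2,3\}).
\]
Each product of a monomial with an $\omega_j$ contains none or two of them, while $P$ contains three. So $P\notin(\omega_0,\dots,\omega_4)$, and $\rk\Phi_T>\rk T$.
\end{example}

\section{The Laplacian with an Indeterminate}
\label{sec:indet}

In this section $C$ is any doubly even code. Following \cite{IKKY}, we give the first color the weight $x$ and work over $R=\zz[x]$. Put
\[
\hat A=xA_1+A_2+\dots+A_N,\qquad\sigma=x+N-1,\qquad\hat L=\sigma I-\hat A,\qquad\delta=(N-1)(2x+N-2),
\]
and write $r=\#V/2$, so that $r\ge2$. Conjecture 3 of \cite{IKKY} states that $\hat L$ has Smith Normal Form $(1^r,\delta^r)$ over $R$ whenever $m=0$, that is, whenever $\ones\notin C$. That no Smith Normal Form exists for $m>0$ was stated in \cite{IKKY} and proved in \cite{Yuen}.

\begin{theorem}\label{thm:snf}
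The matrix $\hat L$ has a Smith Normal Form over $\zz[x]$ if and only if $C$ contains neither $\ones$ nor $\ones+\evec_1$. In that case the Smith Normal Form is $(1^r,\delta^r)$.
\end{theorem}

A doubly even code has at most one word of weight $N-1$, and it has none unless $N\equiv1\pmod4$. So for a given Adinkra the conjecture fails for at most one choice of the first color.

\begin{example}
Let $C=\{00000,01111\}$. Then $m=0$, and the conjecture predicts that $\hat L$ has invariant factors $(1^8,12^8)$ at $x=0$. But at $x=0$ the matrix is the direct sum of the Laplacians of two Adinkras with code $d_4$, so its invariant factors are $(1^4,2^4,6^4,12^4)$.
\end{example}

We use two facts. First, the vertices on one side of the bipartition give an $r\times r$ submatrix $\sigma I$ of $\hat L$. Second, changing the signs of those basis vectors conjugates $\hat L$ to $\hat L'=\sigma I+\hat A$, and $\hat L\hat L'=\delta I$ by \eqref{eqn:clifford}.

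\begin{lemma}\label{lem:localrank}
The matrix $\hat L$ has rank at least $r$ modulo every maximal ideal $\pp$ of $R$ if and only if $C$ contains neither $\ones$ nor $\ones+\evec_1$.
\end{lemma}

\begin{proof}
If $\sigma\notin\pp$, the submatrix $\sigma I$ has rank $r$. If $\sigma\in\pp$ and $2\notin\pp$, then $\hat L\equiv-\hat A$, and the identity $A_2\hat A+\hat AA_2=2I$ shows that the rank is at least $r$. This leaves only $\pp=(2,\sigma)$.

If $N$ is even, then $\ones+\evec_1\notin C$. Here $x\equiv1$ and $\hat L\equiv\overline L$, so the claim follows from Theorem~\ref{thm:generic}. If $N$ is odd, then $\ones\notin C$ and $x\equiv0$. Now $\hat L$ reduces to the Laplacian of the graph with the first color deleted. Its components are Adinkras with $N-1$ colors, whose code is obtained from the words of $C$ that begin with $0$ by deleting that entry. This code contains the all-ones word exactly when $\ones+\evec_1\in C$, and Theorem~\ref{thm:generic} applies again.
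\end{proof}

\begin{lemma}\label{lem:free}
If $C$ contains neither $\ones$ nor $\ones+\evec_1$, then $P=\coker\hat L$ is a free $R/(\delta)$-module of rank $r$.
\end{lemma}

\begin{proof}
Since $\hat L\hat L'=\delta I$, the module $P$ is killed by $\delta$. Let $\pp$ be a maximal ideal containing $\delta$. By Lemma~\ref{lem:localrank}, there are invertible matrices $U,W$ over $R_\pp$ with $U\hat LW=I_r\oplus B$. Then $W^{-1}\hat L'U^{-1}=\delta I_r\oplus B'$, where $BB'=\delta I_r$. As $\hat L'$ also has rank at least $r$ modulo $\pp$, the matrix $B'$ is invertible over $R_\pp$. Hence $P_\pp\cong(R_\pp/(\delta))^r$. So $P$ is a projective $R/(\delta)$-module of rank $r$, and it suffices to generate it by $r$ elements.

Let $\pi=x+(N-2)/2$ if $N$ is even, and $\pi=2x+N-2$ if $N$ is odd. Let $q$ be the product of the primes that divide the integer $\delta/\pi$. The ring $R/(\pi)$ is $\zz$ or $\zz[1/2]$, so $P/\pi P$ has a basis $b_1,\dots,b_r$. For a prime $p\mid q$, the module $P/pP$ is free of rank $r$ over $\gf_p[x]$, and $R/(p,\pi)$ is $\gf_p$ or $0$. After a change of basis by a constant matrix, a basis of $P/pP$ agrees with $b_1,\dots,b_r$ in $P/(p,\pi)P$.

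Together these bases form a basis of $P/qP$ that agrees with the $b_i$ in $P/(q,\pi)P$. So there are $r$ elements of $P$ that reduce to a basis of $P/qP$ and also to a basis of $P/\pi P$. Every maximal ideal containing $\delta$ contains $q$ or $\pi$, so these elements generate $P$ by Nakayama's lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:snf}]
Suppose $\hat L$ has Smith Normal Form $(d_1,\dots,d_{2r})$. Each $d_i$ divides $\delta$, and $d_1\cdots d_r$ divides the minor $\sigma^r$. The prime element $\sigma$ does not divide $\delta$, since $\delta=-N(N-1)$ at $x=1-N$. So $d_1,\dots,d_r$ are units, and Lemma~\ref{lem:localrank} gives the condition on $C$.

Conversely, assume the condition. By Lemma~\ref{lem:free}, the projection $R^{2r}\to P$ is given by a surjective $r\times2r$ matrix over $R/(\delta)$, which is a Noetherian ring of dimension $1$. Over such a ring, every unimodular row of length at least $3$ can be brought to $(1,0,\dots,0)$ by adding multiples of columns to other columns; this is Bass's stable range theorem \cite{Bass}. Apply it to the first row. Deleting the first row and column leaves a surjective matrix, and we repeat. The rows treated have lengths $2r,2r-1,\dots,r+1\ge3$. After clearing the entries below the diagonal, we have reached $(I_r\ \ 0)$ by elementary column operations.

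These operations lift to $R$. So $R^{2r}$ has a basis $v_1,\dots,v_{2r}$ such that $\delta v_1,\dots,\delta v_r,v_{r+1},\dots,v_{2r}$ is a basis of the image of $\hat L$. Since $\hat L$ is injective, the preimages of these vectors form a basis of $R^{2r}$. In these two bases, suitably ordered, $\hat L$ is diagonal with entries $(1^r,\delta^r)$.
\end{proof}

\section{Further Directions}

We have not determined the best base in the lower bound of Theorem~\ref{thm:bounds}. The bound on $m/2^{N/2-1}$ decays like $(\sqrt3/2)^\rho$, and $\sqrt3/2=0.866\ldots$ cannot be replaced by a number greater than $0.888$. To see this, note that $2^{-r(S)}$ is the probability that a random row vector annihilates the columns in $S$. Its average over all $d\times s$ matrices is therefore at most $2^{-d}+2^{-|S|}$. By Proposition~\ref{prop:matrix}, some $T=T_M$ has $\eta(\Phi_T)\le2^{-d}+(3/4)^s$. Taking $d=\lceil s\log_2(4/3)\rceil$, discarding unused variables and applying Proposition~\ref{prop:realize}, we get codes with $\rho\le2.416s+1$ and $m/2^{N/2-1}\le2(3/4)^s$. Finally, $(3/4)^{1/2.416}<0.888$.

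Theorem~\ref{thm:main} replaces a matrix of size $2^{N-k}$ by one of size $2^\rho$. The saving can be slight for self-dual codes, and the codes in Theorem~\ref{thm:hard} are far from self-dual. It would be interesting to know whether computing $m$ is still hard for self-dual codes, and to evaluate $\rk\Phi_T$ for the Golay code and the self-dual Reed--Muller codes by using their symmetry.

\end{document}
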